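\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\theta^\star}
\newcommand{\tb}{\bar\theta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Quant}[1]{\mathsf Q_{#1}}

\title{\Large\bfseries The Wilks Scale in Every Exponential Family:\\ Likelihood Ratios without Logarithmic Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
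Consider $n$ independent observations, each modeled by its own exponential family, with a common parameter in $\R^d$. We prove that the log-likelihood ratio statistic, once each summand $u$ is replaced by $4\tanh(u/4)$, has $(1-\delta)$ quantile at most a universal constant times
\[
d+\log(1/\delta).
\]
No assumption is made on the families, the design, the sample size or the target parameter. As a consequence, every such model admits confidence sets and a robust estimator with squared Hellinger error $O((d+\log(1/\delta))/n)$ per observation. This removes the logarithmic factor from the known bounds for exponential families and canonical generalized linear models. For the latter we obtain the same rate under an arbitrary unknown random design.

The proof rests on a sharp result for the ordinary log-likelihood ratio in logistic regression. If all margins are at most $B$ in absolute value, its worst case quantile, for $n\ge d\ge3$ and $\e^{-n}\le\delta\le1/\e$, is of order
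\[
d\min\{1+B,\log(\e n/d)\}+\log(1/\delta).
\]
In particular, the Wilks scale holds at the origin for every design.
\end{abstract}

\section{Introduction}

Wilks' theorem \cite{Wilks} says that, in a regular model with $d$ parameters, twice the log-likelihood ratio is asymptotically $\chi^2_d$. Its $(1-\delta)$ quantile is then of order $d+\log(1/\delta)$, which we call the \emph{Wilks scale}. We ask whether inference at this scale is possible in finite samples and with no regularity conditions.

The basic test case is logistic regression. The labels $Y_i\in\{-1,1\}$ are independent, with $\P(Y_i=1)=\sigma(\ip{x_i}{\ts})$, where $\sigma(t)=1/(1+\e^{-t})$ and $x_1,\dots,x_n\in\R^d$ are fixed. The log-likelihood ratio (LLR) is
\[
\Lambda_n^{\log}(\ts)=\sup_{\theta\in\R^d}\sum_{i=1}^n\log\frac{\sigma(Y_i\ip{x_i}{\theta})}{\sigma(Y_i\ip{x_i}{\ts})}.
\]
Chardon, Pathak and Zhivotovskiy \cite{CPZ} recently showed that, for $n\ge d\ge3$, its worst case quantile is of order $d\log(\e n/d)+\log(1/\delta)$. They recovered the Wilks scale in special situations, such as $d=1$ and Gaussian design. This leaves two questions. What causes the logarithm? And does it belong to the statistical problem, or only to this statistic?

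We answer both. Write $\Quant{1-\delta}(Z)=\inf\{t:\P(Z\le t)\ge1-\delta\}$. The symbols $\lesssim$ and $\asymp$ hide universal constants, and $C,c$ denote positive universal constants. Our first result shows that no design can produce the logarithm unless some labels are nearly deterministic.

\begin{center}\fbox{\begin{minipage}{0.92\textwidth}
\textbf{The logistic LLR} (Theorem~\ref{thm:logistic} and Corollary~\ref{cor:law}). Let $B=\max_i|\ip{x_i}{\ts}|$. For every design and every $\delta\in(0,1)$,
\[
\Quant{1-\delta}\big(\Lambda_n^{\log}(\ts)\big)\le(5+4B)\,d+2\log(1/\delta).
\]
For $d\ge3$, the linear growth in $B$ is sharp in the whole range $B\le\log(\e n/d)$.
\end{minipage}}\end{center}

The case $\ts=0$ of this result turns out to control all exponential families. Let $Y_1,\dots,Y_n$ be independent, and model $Y_i$ by the densities
\begin{equation}\label{eq:model}
p_{i,\theta}(y)=\exp\big(\ip{\theta}{T_i(y)}-A_i(\theta)\big),\qquad\theta\in\Theta\subset\R^d,
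\end{equation}
with respect to a measure $\mu_i$. The sample spaces, the measures $\mu_i$ and the statistics $T_i$ are arbitrary. This covers i.i.d.\ sampling from any exponential family, every canonical generalized linear model (GLM) with fixed design, and multinomial logit models with any number of classes. Define the \emph{bounded log-likelihood ratio} $\Lambda^\rho_n$ by
\begin{equation}\label{eq:rho}
R_n(\theta,\theta')=\sum_{i=1}^n4\tanh\Big(\frac14\log\frac{p_{i,\theta'}(Y_i)}{p_{i,\theta}(Y_i)}\Big),
\qquad
\Lambda_n^\rho(\theta)=\sup_{\theta'\in\Theta}R_n(\theta,\theta').
\end{equation}
Since $4\tanh(u/4)=u+O(u^3)$, only large summands are changed appreciably. Up to the factor $4$, this is the criterion that defines the $\rho$-estimator of Baraud and Birg\'e \cite{BB}. Let $h^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$. Our main result is the following.

\begin{center}\fbox{\begin{minipage}{0.92\textwidth}
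\textbf{All exponential families} (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). In every model \eqref{eq:model} and for every $\ts\in\Theta$, with probability at least $1-\delta$,
\[
\Lambda_n^\rho(\ts)\lesssim d+\log\frac1\delta
\qquad\text{and}\qquad
\sum_{i=1}^nh^2(p_{i,\ts},p_{i,\hat\theta})\lesssim d+\log\frac1\delta,
\]
where $\hat\theta$ minimizes $\Lambda_n^\rho$ up to an additive error $1$. The bounds are stable under misspecification.
\end{minipage}}\end{center}

In particular, $O((d+\log(1/\delta))/\epsilon^2)$ samples suffice to learn any $d$-dimensional exponential family to Hellinger distance $\epsilon$. Theorem~\ref{thm:random} gives the same rate out of sample for GLMs with an arbitrary unknown covariate distribution.

\paragraph{Interpretation: confidence sets of the right size.}
The set $\{\theta:\Lambda_n^\rho(\theta)\le C(d+\log(1/\delta))\}$ contains $\ts$ with probability at least $1-\delta$. On the same event it lies in a Hellinger ball around $\ts$ of squared radius $O(d+\log(1/\delta))$. So both the threshold and the size predicted by the classical theory are correct up to constants, even if the Fisher information is singular or the maximum likelihood estimator does not exist. This is a statistical statement only. The constants for $\Lambda_n^\rho$ are large, the supremum in \eqref{eq:rho} is not a concave program, and we make no computational claim.

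\subsection{Our results and earlier work}

\paragraph{Finite sample Wilks bounds.}
The analyses in \cite{Spokoiny,OB,CLM} rely on a local quadratic expansion, and so need conditions on the design and the sample size. Besides the cases already mentioned, \cite{CPZ} removes the logarithm at the origin for one design in dimension three (Proposition~2.5), when all margins exceed $3\log n$ (Proposition~2.6), and in expectation near the origin for rotationally invariant designs (Proposition~3.4). Its Appendix~A handles bounded margins when $d=2$. To our knowledge, an $O(d)$ bound for all designs was not known even for $\ts=0$.

\paragraph{Estimation in Hellinger distance.}
For i.i.d.\ data from an exponential family, minimum distance estimators attain the rate $\sqrt{d/n}$ in total variation \cite{DL}. Hellinger distance is harder. The method of Le Cam \cite{LeCam} and Birg\'e \cite{Birge} requires small local entropy. In logistic regression this entropy can be of order $d\log(n/d)$, because in the Vandermonde design of \cite{CPZ} any $\lfloor(d-1)/2\rfloor$ labels can be flipped at will. The best general bounds that we know come from $\rho$-estimation \cite{BBS,BB}. They are of order $V(1+\log_+(n/V))$ for a class of densities of VC dimension $V$; see \cite[Theorem~1]{BC} for GLMs and \cite{CL} for a recent minimum distance approach. The logarithm is necessary for some VC classes \cite{BB}. We show that it is never necessary in \eqref{eq:model}, even though the VC dimension there can be as large as $n$ (Remark~\ref{rem:vc}).

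\paragraph{Origin of the methods.}
In Section~\ref{sec:logistic} we replace the coordinates one at a time, as in Lindeberg's method and in the proof of the contraction principle \cite{LT}. Mourtada \cite{Mourtada} has a comparison theorem for Shtarkov integrals within the Gaussian model; ours compares fractional moments across two different models. Theorem~\ref{thm:entropy} follows Dudley's idea \cite{Dudley} of bounding a packing by drawing a random sample. The symmetrization in Section~\ref{sec:general} is of the offset type \cite{LRS}. Section~\ref{sec:random} uses Hanneke's subsamples and his voting argument \cite{Hanneke}; medians play a similar role for realizable regression in \cite{HLZ}.

\subsection{Organization of the paper}
\begin{itemize}[itemsep=0pt]
\item Section~\ref{sec:logistic} bounds the logistic LLR by comparison with a randomly weighted Gaussian linear model.
\item Section~\ref{sec:general} deduces a scale-free entropy bound, and from it the main theorem.
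\item Section~\ref{sec:random} treats random design.
\item Section~\ref{sec:sharp} contains complementary lower bounds.
\end{itemize}

\section{The logistic likelihood ratio for arbitrary designs}\label{sec:logistic}

We use the subspace notation of \cite{CPZ}. For a subspace $W\subset\R^n$, $v\in W$ and $\eps\in\{-1,1\}^n$, put
\[
p_v(\eps)=\prod_{i=1}^n\sigma(\eps_iv_i),\qquad\Gamma_W(\eps;v)=\sup_{w\in W}\log\frac{p_w(\eps)}{p_v(\eps)}.
\]
Unless stated otherwise, $\eps\sim p_v$. If $X$ is the design matrix and $W$ is its range, then $\Lambda_n^{\log}(\ts)=\Gamma_W(Y;X\ts)$.

\begin{theorem}[Exponential moments of the logistic LLR]\label{thm:logistic}
Let $\dim W\le d$, and let $v\in W$ satisfy $\|v\|_\infty\le B$. For every $\lambda\in[1/2,1)$,
\begin{equation}\label{eq:mgf}
\E\exp\big(\lambda\Gamma_W(\eps;v)\big)\le\Big(2+\frac{\pi(1+B)\e^B}{1-\lambda}\Big)^d.
\end{equation}
In particular, $\E\Gamma_W(\eps;v)\le(5+4B)d$ and $\Quant{1-\delta}(\Gamma_W(\eps;v))\le(5+4B)d+2\log(1/\delta)$.
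\end{theorem}

Together with \cite[Proposition~2.2]{CPZ}, this gives $d/2\le\E\Lambda_n^{\log}(0)\le5d$ for \emph{every} design of rank $d$. It also determines the worst case at each margin level.

\begin{corollary}[Sharp dependence on the margins]\label{cor:law}
For $n\ge d\ge3$, $B\ge0$ and $\delta\in[\e^{-n},1/\e]$,
\[
\sup_{\dim W\le d}\ \sup_{v\in W,\ \|v\|_\infty\le B}\Quant{1-\delta}\big(\Gamma_W(\eps;v)\big)\asymp d\min\Big\{1+B,\log\frac{\e n}d\Big\}+\log\frac1\delta.
\]
\end{corollary}

\subsection{Comparison with a Gaussian observation}

We compare one label with an experiment that usually reveals nothing, and with a small probability $b$ reveals a very precise Gaussian measurement. Fix $\lambda\in[1/2,1)$ and $B\ge0$, and set
\[
b=\frac{(1-\lambda)\e^{-B}}2,\qquad\ell=2+B,\qquad\kappa=2+\frac{\pi(1+B)\e^B}{1-\lambda},\qquad\mu=1-\kappa^{-2}.
\]
Let $g,g'$ be independent standard Gaussian variables, let $\xi=\kappa|g'|/\ell$, and define the random function
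\[
K(s)=\exp\big(\mu(g\xi s-\xi^2s^2/2)\big).
\]
For a number $v\in[-B,B]$, let
\[
a_\pm(s)=\sigma(\pm v)^{1-\lambda}\,\sigma(\pm(v+s))^\lambda .
\]
The function $a_+$ increases and $a_-$ decreases. Since $\sigma(\pm v)\le1-\e^{-B}/2$, both are at most $(1-\e^{-B}/2)^{1-\lambda}\le1-b$.

\begin{lemma}[Intervals]\label{lem:interval}
For all $s_1\le s_2$,
\[
a_+(s_2)+a_-(s_1)\le1-b+b\,\E\max_{s\in[s_1,s_2]}K(s).
\]
\end{lemma}

This is a computation, given in Section~\ref{sec:proofs2}. The next lemma upgrades it to an inequality that can be iterated.

\begin{lemma}[Replacing one label]\label{lem:replace}
Let $F\colon\R\to[0,\infty)$ be bounded and quasi-concave. Then
\[
\sup(Fa_+)+\sup(Fa_-)\le(1-b)\sup F+b\,\E\sup(FK).
\]
\end{lemma}

\begin{proof}
Take any $s_+,s_-\in\R$, and let $I$ be the closed interval between them. Let $m$ and $M$ be the smaller and the larger of $F(s_+)$ and $F(s_-)$. By the bound $a_\pm\le1-b$, monotonicity of $a_\pm$ and Lemma~\ref{lem:interval},
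\begin{align*}
F(s_+)a_+(s_+)+F(s_-)a_-(s_-)&\le(1-b)(M-m)+m\big(a_+(s_+)+a_-(s_-)\big)\\
&\le(1-b)M+b\,\E\max_I\,(mK).
\end{align*}
Quasi-concavity gives $F\ge m$ on $I$, and the lemma follows.
\end{proof}

\subsection{Proofs}\label{sec:proofs2}

\subsubsection{Proof of Theorem~\ref{thm:logistic}}

Put $G_i(s)=\big(\sigma(\eps_i(v_i+s))/\sigma(\eps_iv_i)\big)^\lambda$, so that $\exp(\lambda\Gamma_W(\eps;v))=\sup_{u\in W}\prod_iG_i(u_i)$. Let
\[
\tilde G_i(s)=\exp\big(\mu(g_i\xi_is-\xi_i^2s^2/2)\big),
\]
where $g_i$ is standard Gaussian, and $\xi_i$ is a copy of $\xi$ with probability $b$ and is $0$ otherwise. All these variables are independent of each other and of $\eps$. Every realization of $G_i$ or $\tilde G_i$ is bounded and log-concave.

We replace $G_i$ by $\tilde G_i$ for $i=1,\dots,n$ in turn. At step $i$, condition on the other factors and set
\[
F(s)=\sup\Big\{\prod_{j<i}\tilde G_j(u_j)\prod_{j>i}G_j(u_j):u\in W,\ u_i=s\Big\},\qquad\sup\varnothing=0.
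\]
This function is bounded. It is quasi-concave because $W$ is convex and the product is log-concave. Lemma~\ref{lem:replace}, with $v=v_i$, says exactly that $\E\sup(FG_i)\le\E\sup(F\tilde G_i)$. Hence no replacement decreases the expected supremum, and
\[
\E\exp(\lambda\Gamma_W(\eps;v))\le\E\sup_{u\in W}\prod_i\tilde G_i(u_i)=\E\exp\Big(\frac\mu2\big\|\Pi(g_1,\dots,g_n)\big\|_2^2\Big).
\]
Here $\Pi$ is the orthogonal projection onto $\{(\xi_iu_i)_i:u\in W\}$. Given the $\xi_i$, the squared norm is $\chi^2_k$ for some $k\le d$. The right side is thus at most $(1-\mu)^{-d/2}=\kappa^d$, which is \eqref{eq:mgf}.

For $\lambda=1/2$ we have $\kappa\le(2+2\pi)\e^{2B}$, so $2\log\kappa\le5+4B$. The inequalities of Jensen and Markov give the remaining claims.\qed

\subsubsection{Proof of Lemma~\ref{lem:interval}}

Write $p=\sigma(v)$ and $q=1-p$.

\paragraph{Intervals of length zero.}
Let $m_\lambda=a_+(s)+a_-(s)$. This is convex in $\lambda$ and $m_1=1$, so
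\[
1-m_\lambda\ge2(1-\lambda)(1-m_{1/2})\ge(1-\lambda)(1-m_{1/2}^2).
\]
Since $m_{1/2}=(q+p\e^{s/2})/\sqrt{q+p\e^s}$,
\[
1-m_{1/2}^2=\frac{pq(\e^{s/2}-1)^2}{q+p\e^s}\ge\min\{p,q\}\frac{(\e^{s/2}-1)^2}{1+\e^s}\ge\frac{\e^{-B}}2\Big(1-\frac1{\cosh(s/2)}\Big).
\]
Put $D=1+\mu s^2/\ell^2$. Integrating first over $g$ and then over $g'$ gives
\[
\E K(s)=D^{-1/2}\ge(1+s^2/4)^{-1/2}\ge1/\cosh(s/2).
\]
Therefore
\begin{equation}\label{eq:point}
a_+(s)+a_-(s)\le1-b+b\,\E K(s)\qquad\text{for all }s.
\end{equation}

\paragraph{Derivatives.}
We claim that
\begin{equation}\label{eq:deriv}
a_+'(s)\le b\,\E(K'(s))_+\qquad\text{for }s\ge0.
\end{equation}
Let $x=v+s$. As $p\le\sigma(x)$, we have
\[
a_+'(s)\le\sigma(x)\sigma(-x)=\frac1{4\cosh^2(x/2)}\le\frac1{4+x^2}.
\]
The triangle inequality in $\R^2$ gives $\sqrt{\ell^2+s^2}\le\sqrt{4+x^2}+\sqrt2B\le(1+B/\sqrt2)\sqrt{4+x^2}$. Also, $(1+B/\sqrt2)^2\le(1+B)\ell/2$. Hence
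\begin{equation}\label{eq:cauchy}
a_+'(s)\le\frac{(1+B)\,\ell}{2(\ell^2+s^2)}.
\end{equation}
Next let $r=|g'|/\ell$. A Gaussian change of measure gives
\[
\E\big[(K'(s))_+\mid g'\big]=\mu\kappa r\,\e^{-\mu r^2s^2/2}\,\E\big[(g-rs/\kappa)_+\mid g'\big].
\]
We now use $\E(g-t)_+\ge(2\pi)^{-1/2}-t/2$, together with
\[
\E\,r\e^{-\mu r^2s^2/2}=\frac{\sqrt{2/\pi}}{\ell D},\qquad\E\,r^2\e^{-\mu r^2s^2/2}=\frac1{\ell^2D^{3/2}}.
\]
Since $\mu s\le\ell\sqrt D$ and $\kappa\ge8$, this yields
\[
\E(K'(s))_+\ge\frac1{\pi\ell D}\Big(\mu\kappa-\frac{\pi\mu s}{2\ell\sqrt D}\Big)\ge\frac{\kappa-1/\kappa-\pi/2}{\pi\ell D}\ge\frac{(\kappa-2)\,\ell}{\pi(\ell^2+s^2)}.
\]
As $b(\kappa-2)=\pi(1+B)/2$, comparison with \eqref{eq:cauchy} proves \eqref{eq:deriv}. Changing the signs of $v$, $s$ and $g$ gives $-a_-'(s)\le b\,\E(-K'(s))_+$ for $s\le0$.

\paragraph{Conclusion.}
Let $s_0$ be the point of $[s_1,s_2]$ closest to $0$. Since $K$ is unimodal,
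\[
\max_{[s_1,s_2]}K=K(s_0)+\int_{s_0}^{s_2}(K')_++\int_{s_1}^{s_0}(-K')_+.
\]
The first integral involves only $s\ge0$ and the second only $s\le0$. It remains to add \eqref{eq:point} at $s_0$ to the integrals of the two derivative bounds.\qed

\subsubsection{Proof of Corollary~\ref{cor:law}}

The upper bound combines Theorem~\ref{thm:logistic} with the bound $d\log(\e n/d)+\log(1/\delta)$ of \cite[Proposition~2.1]{CPZ}. For the lower bound we take the best of three examples.

If $v=0$ and $W$ is spanned by $e_1,\dots,e_d$, then $\Gamma_W=d\log2$. If $v=0$ and $W$ is spanned by $e_1+\dots+e_m$ with $m=\lceil\log(1/\delta)\rceil$, then $\Gamma_W=m\log2$ with probability $2^{1-m}>\delta$. These two examples suffice when $B<4$.

The third is the Vandermonde subspace. For every $m\ge d\ge3$, the proof of \cite[Proposition~2.4(i)]{CPZ} gives a $d$-dimensional $W\subset\R^m$ and a number $s\in[d/32,d/2]$ such that $v=\log(m/s-1)(1,\dots,1)\in W$ and $\Quant{1-1/\e}(\Gamma_W(\eps;v))\gtrsim d\log(\e m/d)$. For $B\ge4$, take $m=\min\{n,\lfloor d\e^{B-4}\rfloor\}$ and pad with zero coordinates. Then $\|v\|_\infty\le\log(32m/d)\le B$ and $\log(\e m/d)\gtrsim\min\{1+B,\log(\e n/d)\}$.\qed

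\section{The bounded likelihood ratio in arbitrary exponential families}\label{sec:general}

For each $i$, let $\mu_i$ be a nonzero $\sigma$-finite measure on a measurable space $\mathcal Y_i$, and let $T_i\colon\mathcal Y_i\to\R^d$ be measurable, where $d\ge1$. Put $A_i(\theta)=\log\int\exp\ip\theta{T_i}\,d\mu_i$. Let $\Theta$ be any nonempty set on which every $A_i$ is finite, and define $p_{i,\theta}$ by \eqref{eq:model}. The observations $Y_i\sim P_i$ are independent. The laws $P_i$ are arbitrary and need not belong to the model. Set
\[
H^2(\theta)=\sum_{i=1}^nh^2(P_i,p_{i,\theta}).
\]
The function $R_n$ depends continuously on each argument through $(\theta,A_1(\theta),\dots,A_n(\theta))\in\R^{d+n}$. Suprema and near-minimizers can therefore be taken over a fixed countable subset of $\Theta$, which settles measurability.

\begin{theorem}[Main theorem]\label{thm:main}
There are universal constants $C_0,c_0>0$ with the following property. For every $\tb\in\Theta$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
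\[
R_n(\tb,\theta)\le C_0\Big(d+\log\frac1\delta+H^2(\tb)\Big)-c_0H^2(\theta)\qquad\text{for all }\theta\in\Theta.
\]
\end{theorem}

\begin{corollary}[Confidence sets and estimation]\label{cor:main}
Let $\delta\in(0,1)$ and $\Delta=d+\log(1/\delta)$.
\begin{enumerate}[label=(\roman*)]
\item If $P_i$ has density $p_{i,\ts}$ for all $i$, then with probability at least $1-\delta$,
\[
\ts\in\big\{\theta\in\Theta:\Lambda_n^\rho(\theta)\le C_0\Delta\big\}\subset\big\{\theta\in\Theta:H^2(\theta)\le2C_0\Delta/c_0\big\}.
\]
\item Let $\hat\theta$ satisfy $\Lambda_n^\rho(\hat\theta)\le\inf_\Theta\Lambda_n^\rho+1$. For arbitrary $P_1,\dots,P_n$, with probability at least $1-\delta$,
\[
H^2(\hat\theta)\lesssim\inf_{\theta\in\Theta}H^2(\theta)+d+\log(1/\delta).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
On the event of Theorem~\ref{thm:main} we have $\Lambda_n^\rho(\tb)\le C_0(\Delta+H^2(\tb))$. Since $R_n$ is antisymmetric, we also have, for all $\theta$,
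\[
\Lambda_n^\rho(\theta)\ge-R_n(\tb,\theta)\ge c_0H^2(\theta)-C_0(\Delta+H^2(\tb)).
\]
Take $\tb=\ts$ for (i), and any $\tb$ with $H^2(\tb)\le\inf H^2+1$ for (ii).
\end{proof}

\begin{remark}[The VC dimension can be large]\label{rem:vc}
Take distinct unit vectors $\theta_S\in\R^2$, indexed by $S\subset\{1,\dots,n\}$. Let $T_i(y)=y$, and let $\mu_i$ give mass $1$ to $0$ and mass $2\e^{-L}$ to each $L\theta_S$ with $i\notin S$. For large $L$, we have $p_{i,\theta_S}(0)>1/2$ exactly when $i\in S$. So the functions $(i,y)\mapsto p_{i,\theta}(y)$ have VC dimension at least $n$ while $d=2$, and bounds in terms of that dimension are vacuous.
\end{remark}

The proof of Theorem~\ref{thm:main} has two ingredients, which we present next.

\subsection{A scale-free entropy bound}

For $u\in\R^d$, let $f_u(x)=\tanh\ip ux$. For a probability measure $\nu$, VC theory \cite{Dudley,Haussler} covers these functions by $(C/(\zeta r))^{Cd}$ balls of radius $\zeta r$ in $L^2(\nu)$. The dependence on $r$ is the usual source of $\log n$. It disappears if we only cover the functions of norm at most $r$.

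\begin{theorem}[Local entropy of truncated linear functions]\label{thm:entropy}
Let $\nu$ be any finite measure on $\R^d$, let $r>0$ and let $\zeta\in(0,1]$. Suppose that $f_{u_1},\dots,f_{u_M}$ have norm at most $r$ and pairwise distances at least $\zeta r$ in $L^2(\nu)$. Then
\[
M\le(21/\zeta)^{4d}.
\]
\end{theorem}

\begin{proof}
We show that a large packing would make the logistic LLR large at the origin. Assume $M\ge2$, write $f_j=f_{u_j}$, and put
\[
a=\frac{32\log M}{\zeta^2r^2},\qquad\lambda=1-\frac{\zeta^2}{64}.
\]
Draw a Poisson process $(x_i)$ with intensity $a\nu$, and attach independent uniform signs $\eps_i$ to its points. Let
\[
L_j=\prod_i\big(1+\eps_if_j(x_i)\big)=\prod_i2\sigma\big(\eps_i\ip{2u_j}{x_i}\big).
\]
Given the points, each $L_j$ is a logistic likelihood ratio against the origin. Theorem~\ref{thm:logistic} with $B=0$ gives
\begin{equation}\label{eq:maxL}
\E\max_jL_j^\lambda\le(2+64\pi/\zeta^2)^d\le(204/\zeta^2)^d.
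\end{equation}

For bounded $\phi$, we have $\E\prod_i\phi(x_i,\eps_i)=\exp\big(a\int[\frac12\phi(x,1)+\frac12\phi(x,-1)-1]\,d\nu\big)$. Thus $\E L_j=1$ and $\E L_j^2\le\e^{ar^2}$. H\"older's inequality then gives
\[
\E L_j^\lambda\ge(\E L_j^2)^{-(1-\lambda)}\ge M^{-1/2}.
\]
For $s,t\in[-1,1]$, the square of $\frac12\sqrt{(1+s)(1+t)}+\frac12\sqrt{(1-s)(1-t)}$ equals
\[
\tfrac12\Big(1+st+\sqrt{(1-s^2)(1-t^2)}\Big)\le1-(s-t)^2/4.
\]
So $\E\sqrt{L_jL_k}\le\exp(-a\zeta^2r^2/8)=M^{-4}$ for $j\ne k$. By Jensen's inequality, $\E\min\{L_j,L_k\}^\lambda\le M^{-4\lambda}\le M^{-2}$.

Finally, $\max_jt_j\ge\sum_jt_j-\sum_{j<k}\min\{t_j,t_k\}$ for nonnegative numbers $t_j$. Therefore
\[
\E\max_jL_j^\lambda\ge\sqrt M-\tfrac12\ge\tfrac12\sqrt M.
\]
With \eqref{eq:maxL}, this gives $M\le4(204/\zeta^2)^{2d}\le(21/\zeta)^{4d}$.
\end{proof}

\subsection{Eliminating the log-partition functions}

A log-likelihood ratio in \eqref{eq:model} is a linear function of $\theta$ plus a shift, and we have no control over how the $n$ shifts depend on $\theta$. The shift cancels in the difference of the ratios at two sample points. The next lemma lets us work with such differences only. Define
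\[
\varphi_\gamma(x)=\tanh x+\gamma\tanh^2x,\qquad\alpha=\tfrac1{16},\qquad\omega(m)=\max\{2^{10}m,\,2^{-8}m\}.
\]
The function $\omega$ is increasing, Lipschitz and subadditive.

\begin{lemma}\label{lem:shift}
There is a bounded functional $U[V]$ of the law of a real random variable $V$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\tanh b\le U[V]+\omega\big(\E\varphi_\alpha(b+V)\big)$ for all $V$ and all $b\in\R$;
\item $|U[V]-U[V']|\le C\,\E|\tanh V-\tanh V'|$ for all jointly defined $V,V'$;
\item if $Z,Z'$ are independent with the same law $P_Z$, then
\[
\int U[Z-x]\,P_Z(dx)\le-2^{-7}\,\E\tanh^2(Z-Z').
\]
\end{enumerate}
\end{lemma}

\subsection{Proofs}

We use two published results.

\begin{fact}[{\cite[Proposition~3]{BB}}]\label{fact:BB}
Let $q,q'$ be positive probability densities, let $P$ be any probability measure, and put $t=\tanh(\frac14\log(q'/q))=(\sqrt{q'}-\sqrt q)/(\sqrt{q'}+\sqrt q)$. Then
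\[
\int t\,dP\le4h^2(P,q)-\tfrac38h^2(P,q'),\qquad\int t^2\,dP\le3\sqrt2\,\big(h^2(P,q)+h^2(P,q')\big).
\]
\end{fact}

\begin{fact}[{Dudley's inequality, \cite[Theorem~8.1.6]{Vershynin}}]\label{fact:dudley}
Let $(X_u)$ be a separable process with $\|X_u-X_{u'}\|_{\psi_2}\le\varrho(u,u')$, where $\varrho$ is a pseudometric with diameter $D$ and covering numbers $N(\cdot)$. For $x\ge0$, with probability at least $1-2\e^{-x}$,
\[
\sup_{u,u'}|X_u-X_{u'}|\lesssim\int_0^D\sqrt{\log N(s)}\,ds+D\sqrt x.
\]
\end{fact}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Let $(Y_i')$ and $(Y_i'')$ be independent copies of the sample. For $u\in\R^d$ and a fixed $y\in\mathcal Y_i$, consider the random variable $V=\ip u{T_i(Y_i'')-T_i(y)}$, and set
\[
U_i^u(y)=U[V],\qquad S_i^u(y)=\E\tanh^2V.
\]
Both are bounded continuous functions of $(u,T_i(y))$. Put $Z=\sup_u\sum_iU_i^u(Y_i)$.

\paragraph{Reduction to $Z$.}
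Fix $\theta\in\Theta$ and let $u=(\theta-\tb)/4$. Write $b_i(y)=\frac14\log(p_{i,\theta}(y)/p_{i,\tb}(y))$, so that $b_i(y)+V=b_i(Y_i'')$. By Fact~\ref{fact:BB},
\[
\E\varphi_\alpha(b_i(Y_i''))\le5h^2(P_i,p_{i,\tb})-\tfrac1{10}h^2(P_i,p_{i,\theta}).
\]
Apply Lemma~\ref{lem:shift}(i) with $b=b_i(y)$, evaluate at $y=Y_i$ and sum over $i$. For every sample and every $\theta$, we obtain
\[
\tfrac14R_n(\tb,\theta)\le Z+5\cdot2^{10}H^2(\tb)-\tfrac1{2560}H^2(\theta).
\]
It remains to show that $Z\lesssim d+\log(1/\delta)$ with probability at least $1-\delta$.

\paragraph{Symmetrization.}
Let $\gamma=2^{-8}$ and $g_i^u=U_i^u+\gamma S_i^u$. Lemma~\ref{lem:shift}(iii) says that $\E[g_i^u(Y_i')+\gamma S_i^u(Y_i')]\le0$. Hence
\[
U_i^u(Y_i)\le\E\big[g_i^u(Y_i)-g_i^u(Y_i')-\gamma S_i^u(Y_i)-\gamma S_i^u(Y_i')\ \big|\ Y_i\big].
\]
Exchanging $Y_i$ and $Y_i'$ preserves the joint law. By Jensen's inequality, $\E\e^{sZ}\le\E\e^{s\tilde Z}$ for all $s>0$, where
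\[
\tilde Z=\sup_u\Big\{X_u-\gamma\sum_i\big(S_i^u(Y_i)+S_i^u(Y_i')\big)\Big\},\qquad X_u=\sum_i\eps_i\big(g_i^u(Y_i)-g_i^u(Y_i')\big),
\]
and the $\eps_i$ are independent uniform signs.

\paragraph{Chaining.}
Condition on $(Y_i)$ and $(Y_i')$. Let $\nu_{i,y}$ be the law of $T_i(Y_i'')-T_i(y)$, let $\nu=\sum_i(\nu_{i,Y_i}+\nu_{i,Y_i'})$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. Then
\[
\tilde Z=\sup_u\big\{X_u-\gamma\|f_u\|^2\big\},\qquad X_0=0.
\]
By Lemma~\ref{lem:shift}(ii) and the Cauchy--Schwarz inequality,
\[
|g_i^u(y)-g_i^{u'}(y)|^2\lesssim\int(f_u-f_{u'})^2\,d\nu_{i,y}.
\]
Hoeffding's inequality thus gives $\|X_u-X_{u'}\|_{\psi_2}\lesssim\|f_u-f_{u'}\|$. A maximal packing is a cover, so Theorem~\ref{thm:entropy} bounds the entropy integral of $\{f_u:\|f_u\|\le r\}$ by $Cr\sqrt d$. By Fact~\ref{fact:dudley}, for all $r>0$ and $x\ge0$, with probability at least $1-2\e^{-x}$,
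\begin{equation}\label{eq:local}
\sup_{\|f_u\|\le r}X_u\le Cr\sqrt{d+x}.
\end{equation}

Fix $t\ge0$. For $j\ge0$, apply \eqref{eq:local} with $r_j^2=4^jL(d+t)$ and $x_j=t+j+2$. The failure probabilities sum to at most $\e^{-t}$. As $d+x_j\le3\cdot4^j(d+t)$, the right side of \eqref{eq:local} is at most $\gamma r_j^2/4$ once $L$ is a large enough universal constant. On this event, $X_u-\gamma\|f_u\|^2\le0$ whenever $r_{j-1}<\|f_u\|\le r_j$ with $j\ge1$. Hence $\tilde Z\le\gamma r_0^2/4$.

We have shown that $\P(\tilde Z>C_1(d+t))\le\e^{-t}$ for all $t\ge0$, with $C_1$ universal. Consequently,
\[
\E\e^{Z/(2C_1)}\le\E\e^{\tilde Z/(2C_1)}\le2\e^{d/2}.
\]
By Markov's inequality, $Z\le C_1(d+2\log(2/\delta))$ with probability at least $1-\delta$.\qed

\subsubsection{Proof of Lemma~\ref{lem:shift}}

For $0\le\gamma\le1/4$, every increment of $\varphi_\gamma$ is between $1/2$ and $3/2$ times the corresponding increment of $\tanh$. The range of $\varphi_\gamma$ is $(\gamma-1,\gamma+1)$.

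Let $\beta=2^{-8}$, and define $b_0$ by $\tanh b_0=1-\beta/2$. Let $\chi$ be the continuous function that equals $\varphi_\beta$ on $[-b_0,b_0]$ and is constant on each side of this interval. Since $\varphi_\beta(b_0)\ge1$ and $\varphi_\beta(-b_0)\le2\beta-1$, we have
\[
\tanh\le\chi\le\varphi_{2\beta}\qquad\text{on }\R.
\]
Define
\[
U[V]=\sup_{b\in\R}\big\{\chi(b)-\omega\big(\E\varphi_\alpha(b+V)\big)\big\}.
\]
Claim (i) is immediate.

\paragraph{Claim (ii).}
The map $b\mapsto\omega(\E\varphi_\alpha(b+V))$ is increasing and tends to $\omega(\alpha-1)$ as $b\to-\infty$. So $U[V]$ is the larger of the constant $\chi(-b_0)-\omega(\alpha-1)$ and the supremum over $|b|\le b_0$. For such $b$,
\[
\tanh(b+V)=\frac{\tanh b+\tanh V}{1+\tanh b\tanh V}
\]
is an $\e^{2b_0}$-Lipschitz function of $\tanh V$. The claim follows.

\paragraph{Claim (iii).}
The function $M(a)=\E\varphi_\alpha(Z-a)$ decreases continuously from $\alpha+1$ to $\alpha-1$. Adding a constant to $Z$ changes neither side of (iii), so we may assume that $M(0)=0$. Let $\eta=\E\tanh^2Z$. Then $\E\varphi_{2\beta}(Z)=-(\alpha-2\beta)\eta=-14\beta\eta$. Substituting $b=x-a$ gives
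\[
U[Z-x]\le\varphi_{2\beta}(x)+\sup_aD(x,a),\qquad D(x,a)=\varphi_{2\beta}(x-a)-\varphi_{2\beta}(x)-\omega(M(a)).
\]
Write $\tau=\tanh x$ and $k=|\tanh a|$. The addition formula gives
\[
|\tanh(x-a)-\tanh x|=\frac{k(1-\tau^2)}{1-\tau\tanh a}\in\Big[\frac{k(1-\tau^2)}2,\,2k\Big].
\]
Thus, for $\gamma\in\{\alpha,2\beta\}$,
\[
\frac{k(1-\tau^2)}4\le|\varphi_\gamma(x-a)-\varphi_\gamma(x)|\le3k,
\qquad\text{and so}\qquad
\frac{k(1-\eta)}4\le|M(a)|\le3k.
\]
There are three cases.
\begin{itemize}
\item Let $a\ge0$. Then $M(a)\le0$, and $D(x,a)\le-k(1-\tau^2)/4+3\beta k\le3\beta\tau^2$.
\item Let $a<0$ and $\eta\le1/2$. Then $M(a)\ge k/8$, and $D(x,a)\le3k-2^7k\le0$.
\item Let $a<0$ and $\eta>1/2$. Choose $a_1<0$ with $M(a_1)=2^{-9}$. If $a\le a_1$, then $\omega(M(a))\ge2$ and $D(x,a)\le0$. If $a_1<a<0$, then
\[
D(x,a)\le3\big(\varphi_\alpha(x-a_1)-\varphi_\alpha(x)\big).
\]
The right side is nonnegative, does not depend on $a$, and has $P_Z$-mean $3\cdot2^{-9}\le3\beta\eta$.
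\end{itemize}
Hence $\E\sup_aD(Z,a)\le6\beta\eta$, and the left side of (iii) is at most $-8\beta\eta=-\eta/32$. Finally, $|\tanh(Z-Z')|\le|\tanh Z|+|\tanh Z'|$, so $\E\tanh^2(Z-Z')\le4\eta$.\qed

\section{Arbitrary random design}\label{sec:random}

Let $Q_s$ have density $\exp(sy-A(s))$ with respect to a measure on $\R$, for $s$ in the interval $J=\{A<\infty\}$. Let $\mathcal X\subset\R^d$ be measurable, and let $\Theta\subset\R^d$ be nonempty with $\ip x\theta\in J$ for all $x\in\mathcal X$ and $\theta\in\Theta$. We observe i.i.d.\ pairs $(X_i,Y_i)$ from an arbitrary law on $\mathcal X\times\R$. Write $P$ for the law of $X_1$, and $Q_x^\star$ for the law of $Y_1$ given $X_1=x$. The risk of $f\colon\mathcal X\to J$ is
\[
\mathcal L(f)=\int h^2(Q_x^\star,Q_{f(x)})\,P(dx).
\]
We write $\mathcal L(\theta)$ when $f=\ip\cdot\theta$.

Corollary~\ref{cor:main} controls the error at the observed covariates. To pass to $P$ without losing a logarithm, we use the subsamples of \cite{Hanneke}. Let $4^K\le n<4^{K+1}$. For $0\le k<K$ and $j\in\{1,2,3\}$, define the disjoint blocks $B_{k,j}=\{j4^k+1,\dots,(j+1)4^k\}$. For a word $w=(w_0,\dots,w_{K-1})\in\{1,2,3\}^K$, let
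\[
I_w=\{1,\dots,4^K\}\setminus\bigcup_kB_{k,w_k}.
\]
Let $\hat\theta_w$ be the estimator of Corollary~\ref{cor:main}(ii), computed only from the observations in $I_w$, with $T_i(y)=yX_i$. Let $\hat f(x)$ be the median of the $3^K$ numbers $\ip x{\hat\theta_w}$. This predictor does not depend on $\delta$, and in general it is not linear.

\begin{theorem}[Distribution-free rate for GLMs]\label{thm:random}
For every law of $(X_1,Y_1)$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\mathcal L(\hat f)\lesssim\inf_{\theta\in\Theta}\mathcal L(\theta)+\frac{d+\log(1/\delta)}n.
\]
\end{theorem}

For logistic regression with separable labels the infimum is zero, and the classification error of the sign of $\hat f$ is $O(\mathcal L(\hat f))$. The theorem thus contains the optimal PAC bound for halfspaces \cite{Hanneke}, and its rate cannot be improved.

\begin{proof}
Choose $\tb$ with $\mathcal L(\tb)\le\inf_\Theta\mathcal L+1/n$. Put
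\[
p=\max\{2,\log(1/\delta)\},\qquad\Delta=n\mathcal L(\tb)+d+p,\qquad\ell_\theta(x)=h^2(Q_{\ip x{\tb}},Q_{\ip x\theta}).
\]
Let $\|\cdot\|_p$ be the $L^p$ norm over the sample, and write $PF=\int F\,dP$. By Bernstein's inequality, a sum $S$ of independent $[0,1]$-valued variables satisfies $\|S\|_p\lesssim\E S+p$.

\paragraph{Error on the sample.}
Apply Corollary~\ref{cor:main}(ii) conditionally on the covariates, and integrate the tail. Together with the triangle inequality for $h$ and the bound just stated, this gives
\begin{equation}\label{eq:insample}
\Big\|\sum_{i\in I_w}\ell_{\hat\theta_w}(X_i)\Big\|_p\lesssim\Delta\qquad\text{for every }w.
\end{equation}

\paragraph{Deviations under an envelope.}
We have $h^2(Q_t,Q_s)=1-\exp\big(A(\frac{s+t}2)-\frac{A(s)+A(t)}2\big)$. By convexity of $A$, this is nondecreasing as $s$ moves away from $t$ in either direction.

Fix a measurable $F\colon\mathcal X\to[0,1]$. For given $(x,z)$, whether $z<\min\{F(x),\ell_\theta(x)\}$ is therefore decided by comparing $\ip x\theta$ with two thresholds that do not depend on $\theta$. An arrangement of $2N$ hyperplanes in $\R^d$, with $N\ge d$, has at most $(CN/d)^d$ faces. So the class $\{F\wedge\ell_\theta\}$ is VC-subgraph of dimension $O(d)$, with envelope $F$. By \cite[Theorem~2.6.7]{vdVW}, for every probability measure $Q$ and $\zeta\in(0,1)$ it is covered in $L^2(Q)$ by $(C/\zeta)^{Cd}$ balls of radius $\zeta\|F\|_{L^2(Q)}$.

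For a block $B$ of size $m$, let
\[
D_B(F)=\sup_\theta\Big|\sum_{i\in B}\big[(F\wedge\ell_\theta)(X_i)-P(F\wedge\ell_\theta)\big]\Big|.
\]
Symmetrization, Fact~\ref{fact:dudley} and $F^2\le F$ give
\begin{equation}\label{eq:envelope}
\|D_B(F)\|_p\le C\sqrt{d+p}\,\Big\|\sum_{i\in B}F(X_i)\Big\|_p^{1/2}\le\frac{m\,PF}{96}+C'(d+p).
\end{equation}

\paragraph{The recursion.}
For a suffix $z=(w_k,\dots,w_{K-1})$, let $F_z(x)$ be the median of $\ell_{\hat\theta_w}(x)$ over the $3^k$ words $w$ ending in $z$. Let $r_k$ be the maximum of $\|4^kPF_z\|_p$ over these suffixes. Then $r_0\le1$.

Fix $z=(w_{k+1},\dots,w_{K-1})$. For $j\in\{1,2,3\}$, write $jz$ for the suffix obtained by prepending $w_k=j$. Let $O_j$ be the set of the $2\cdot3^k$ words that end in $z$ and have $w_k\ne j$. At any $x$, more than half of the words ending in $z$ have loss at least $F_z(x)$. So $F_{jz}(x)\ge F_z(x)$ for some $j$. Moreover, at least $3^{k+1}/2-3^k=|O_j|/4$ words of $O_j$ have loss at least $F_z(x)$. Therefore
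\[
F_z\le4\sum_{j=1}^3\frac1{|O_j|}\sum_{w\in O_j}F_{jz}\wedge\ell_{\hat\theta_w}.
\]
For $w\in O_j$ we have $B_{k,j}\subset I_w$, and so
\[
4^kP(F_{jz}\wedge\ell_{\hat\theta_w})\le\sum_{i\in I_w}\ell_{\hat\theta_w}(X_i)+D_{B_{k,j}}(F_{jz}).
\]
The function $F_{jz}$ does not depend on the observations in $B_{k,j}$. We may thus apply \eqref{eq:envelope} conditionally on the other observations. With \eqref{eq:insample}, we get
\[
r_{k+1}\le48\Big(C\Delta+\frac{r_k}{96}\Big)=\frac{r_k}2+48C\Delta.
\]
Hence $r_K\lesssim\Delta$. By Markov's inequality, $PF_\varnothing\lesssim\Delta/n$ with probability at least $1-\e^{-p}\ge1-\delta$.

Finally, suppose that $\hat f(x)\ge\ip x{\tb}$. More than half of the numbers $\ip x{\hat\theta_w}$ are at least $\hat f(x)$, so monotonicity gives $h^2(Q_{\ip x{\tb}},Q_{\hat f(x)})\le F_\varnothing(x)$. The other case is symmetric. Thus $\mathcal L(\hat f)\le2\mathcal L(\tb)+2PF_\varnothing$.
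\end{proof}

\section{Sharpness}\label{sec:sharp}

At the origin, \eqref{eq:mgf} grows like $(1-\lambda)^{-d}$ as $\lambda\to1$, whereas the moment generating function of $\frac12\chi_d^2$ is $(1-\lambda)^{-d/2}$. The first part of the next result shows that the larger exponent is necessary. The second part, together with Corollary~\ref{cor:main}, shows that the minimax Hellinger risk of logistic regression is of the order of the rank of the design, for \emph{each} design.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $\lambda\in(0,1)$, the supremum of $\E\exp(\lambda\Gamma_W(\eps;0))$ over all $n$ and all $d$-dimensional $W\subset\R^n$ is at least $(1-\lambda)^{-d}$.
\item For every $d$-dimensional $W\subset\R^n$ and every estimator $\hat p\colon\{-1,1\}^n\to[0,1]^n$,
\[
\sup_{v\in W}\ \E_{\eps\sim p_v}\sum_{i=1}^nh^2\big(\mathsf{Ber}(\hat p_i),\mathsf{Ber}(\sigma(v_i))\big)\ge\frac d{70}.
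\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use the lacunary design from the proof of \cite[Theorem~4.1]{CPZ}. Let $W\subset\R^m$ be spanned by $(L^{-i})_{i\le m}$, and let $k$ be the length of the initial run of equal signs in $\eps$. The choice $w_i=\eps_1L^{k+1/2-i}$ shows that $\liminf_{L\to\infty}\Gamma_W(\eps;0)\ge k\log2$. Also, $\P(k=j)=2^{-j}$ for $1\le j<m$. Letting $L\to\infty$ and then $m\to\infty$ gives the lower bound
\[
\sum_{j\ge1}2^{-(1-\lambda)j}=\frac1{2^{1-\lambda}-1}\ge\frac1{1-\lambda}.
\]
Now take the direct sum of $d$ copies.

(ii) This is the van Trees argument \cite{GL}. Let $v$ be standard Gaussian on $W$, and let $\eps\sim p_v$ given $v$. Let $\Pi_W$ be the orthogonal projection onto $W$, and put $\pi_i=\|\Pi_We_i\|_2^2\le1$, so that $\sum_i\pi_i=d$. Fix $i$ with $\pi_i>0$. Let $S$ be the derivative of the joint log-density of $(v,\eps)$ in the unit direction $\Pi_We_i/\sqrt{\pi_i}$. Then $\E S^2\le1+\frac14$.

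Integration by parts, the bound $\sigma'(x)\ge\e^{-x^2/4}/4$ and Jensen's inequality give
\[
\E\big[(\hat p_i-\sigma(v_i))S\big]=\sqrt{\pi_i}\,\E\sigma'(v_i)\ge\sqrt{\pi_i}\,\e^{-1/4}/4.
\]
By the Cauchy--Schwarz inequality, $\E(\hat p_i-\sigma(v_i))^2\ge\pi_i\e^{-1/2}/20$. Sum over $i$ and use $h^2(\mathsf{Ber}(p),\mathsf{Ber}(q))\ge(p-q)^2/2$.
\end{proof}

\end{document}
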